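\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\vcap}{\mathrm{cap}}
\newcommand{\Cp}{\mathrm{Cap}_p}
\newcommand{\Co}{\mathrm{Cap}_{p,\mathrm{O}}}
\newcommand{\llcap}{\mathrm{locLip}\text{-}\mathrm{cap}}
\newcommand{\lcap}{\mathrm{lip}\text{-}\mathrm{cap}}
\newcommand{\cbvo}{\mathrm{cap}_{\mathrm{BV,O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
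\newcommand{\haus}{\mathcal{H}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Modulus and capacities without completeness]{Equality of modulus, Lipschitz capacity and BV-capacity in metric spaces without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $p$-modulus of a condenser equals its locally Lipschitz $p$-capacity, for $1\le p<\infty$ and any two disjoint closed sets, in every Borel subset of a complete separable metric space equipped with a locally finite measure. For $p=1$ both equal the variational BV-capacity. No doubling condition, Poincar\'e inequality or local completeness is assumed. Then we show that, in such spaces with balls of finite positive measure, continuous functions are dense in the Newtonian space, Newtonian functions are quasicontinuous, and the Sobolev capacity is outer. Finally we show that the Borel hypothesis is sharp. The equality of modulus and capacity fails for some measurable planar sets, and its validity for all analytic spaces is equivalent to analytic determinacy.
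\end{abstract}

\maketitle

\section{Introduction}
This article concerns the question of which metric measure spaces allow the capacity of a condenser to be computed with locally Lipschitz functions. Our main result, Theorem~\ref{main}, says that
\begin{equation}\label{intro}
\Mod_p(E,F,X)=\vcap_p(E,F,X)=\llcap_p(E,F,X)
\end{equation}
whenever $X$ is a Borel subset of a complete separable metric space, the measure is locally finite, $1\le p<\infty$, and $E,F$ are disjoint closed subsets of $X$. We also show that the Borel hypothesis cannot be dropped, and that the usual axioms of set theory do not suffice to weaken it to analyticity.

The first equality in \eqref{intro} is due to Heinonen and Koskela, who asked about the second, see \cite[Remark~2.13 and Proposition~2.17]{HeiK}. For domains in complete spaces with a doubling measure and a Poincar\'e inequality, the second equality was proved by Kallunki and Shanmugalingam \cite{KalS} when $p>1$, and by Hakkarainen and Shanmugalingam \cite[Theorem~3.8]{HakS} when $p=1$. Keith \cite{Kei} treated proper geodesic spaces. The most general earlier result known to us is that of Eriksson-Bique and Poggi-Corradini \cite{EriP}, who assume that $X$ is locally complete and separable, that balls have finite positive measure, and that $\dist(E,F)>0$.

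For $p=1$ there is also the capacity defined by functions of bounded variation. It was compared with the Sobolev $1$-capacity in \cite[Section~4]{HakS}, and for more general sets by Lahti \cite{Lah1}, \cite{Lah2}, in both cases under doubling and Poincar\'e assumptions. Ambrosio, Pasqualetto and Shanmugalingam \cite{AmbPS} recently proved that the various definitions of the BV-class agree in locally complete spaces.

Local completeness is also where the theory of quasicontinuity has stopped. It has been asked since the late 1990s whether functions in the Newtonian space $\Np(X)$ are always quasicontinuous; see \cite{BjoBM} for the history, and for counterexamples in which $L^p$ is replaced by other function lattices. The answer is positive in complete doubling Poincar\'e spaces \cite{BjoBS} and, more generally, in locally complete spaces \cite{EriP}.

The difficulty without completeness is that a limit of paths in $X$ may leave $X$. One cannot pass to the completion, since that creates new paths; consider $X=[0,1]\setminus\mathbb{Q}$. One must instead find a \emph{closed} set of missing points that already blocks most of the new paths. We find it by an infinite game. A winning strategy for one player produces such a closed set, and a winning strategy for the other produces a compact subset of $X$ on which Lipschitz approximation fails. The second alternative is impossible, and so Martin's theorem on Borel determinacy \cite{Mar75} gives the first. That a strategy played against finitely many options yields a compact set is a familiar device in descriptive set theory, see \cite[Section~21]{Kec}.

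Section~2 contains the definitions. In Section~3 we use the game to prove an approximation theorem. In Section~4 we deduce \eqref{intro}, and show that for $p=1$ the common value is the variational BV-capacity. In Section~5 we extend the results of \cite{EriP} on continuous approximation, quasicontinuity and total capacity to Borel spaces. In Section~6 we give counterexamples among sets that are not Borel. These answer the questions above negatively in full generality. They also show that \eqref{intro} for planar Borel sets implies Borel determinacy, so that Martin's theorem cannot be avoided. We do not consider the BV-capacities of \cite{HakS} and \cite{Lah2} that are defined by approximate limits.

\section{Preliminaries}
Let $X=(X,d,\mu)$ be a separable metric space with a Borel measure $\mu$ that is \emph{locally finite}, meaning that each point has a neighborhood of finite measure. Measurability refers to the completion of $\mu$. We call $X$ \emph{absolutely Borel} if it is a Borel subset of its completion, and \emph{analytic} if it is an analytic subset of its completion. Every Borel subset of a complete separable metric space is absolutely Borel. In particular this covers locally complete spaces and the domains $\Omega$ of \cite{HakS}.

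A \emph{path} is a rectifiable continuous map from a compact interval, possibly constant. A Borel function $g\ge0$ is an \emph{upper gradient} of a real valued function $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every path $\gamma$ with end points $x,y$. If $v$ is locally Lipschitz on an open set, we write
\[
\lip v(x)=\lim_{r\to0}\mathrm{Lip}\big(v|_{B(x,r)}\big).
\]
This function is finite, upper semicontinuous, and an upper gradient of $v$.

\begin{definition}
Let $E,F\subset X$ be disjoint closed sets and $1\le p<\infty$. Each of the following numbers is the infimum of $\int_Xg^p\,d\mu$ over a class of Borel functions $g\ge0$.
\begin{enumerate}[(i)]
\item For $\Mod_p(E,F,X)$ we require $\int_\gamma g\,ds\ge1$ for all paths in $X$ joining $E$ to $F$.
\item For $\vcap_p(E,F,X)$ we require $g$ to be an upper gradient of some $u:X\to[0,1]$ with $u=1$ on $E$ and $u=0$ on $F$.
\item For $\llcap_p(E,F,X)$ we require in addition that $u$ be locally Lipschitz.
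\item For $\lcap_p(E,F,X)$ we require that both $u$ and $g$ be locally Lipschitz, that $g\ge\lip u$, and that $u=1$ and $u=0$ in neighborhoods of $E$ and $F$ respectively.
\end{enumerate}
\end{definition}

Each class contains the next, so
\begin{equation}\label{trivial}
\Mod_p\le\vcap_p\le\llcap_p\le\lcap_p .
\end{equation}
The capacities defined by continuous or by Newtonian test functions lie between $\vcap_p$ and $\llcap_p$. The next definition follows \cite{Mir} and \cite{HakS}.

\begin{definition}
The \emph{total variation} $\Vert Du\Vert(X)$ of $u\in L^1_{\mathrm{loc}}(X)$ is the infimum of $\liminf_i\int_Xg_i\,d\mu$, where $g_i$ is an upper gradient of a locally Lipschitz function $u_i$, and each point has a neighborhood on which $u_i\to u$ in $L^1$. We set
\[
\cbvo(E,F,X)=\inf\Vert Du\Vert(X),
\]
the infimum being over measurable $u:X\to[0,1]$ that equal $1$ in a neighborhood of $E$ and $0$ in a neighborhood of $F$.
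\end{definition}

By a \emph{partition of unity} we mean a countable family of Lipschitz functions $\varphi_k\ge0$ with sum $1$ whose supports $S_k$ form a locally finite family. We write $L_k$ for the Lipschitz constant of $\varphi_k$. Every open cover admits a partition of unity with each $S_k$ inside a member of the cover. Indeed, cover $X$ by balls $B_k$ such that each $3B_k$ lies in a member, take Lipschitz functions $\chi_{B_k}\le\eta_k\le\chi_{2B_k}$, and put $\varphi_k=\eta_k\prod_{j<k}(1-\eta_j)$.

Choosing the $S_k$ of finite measure, we fix the continuous weight
\[
w=\sum_{k\ge1}\frac{2^{-k}\varphi_k}{1+\mu(S_k)},\qquad 0<w\le1,\qquad \int_Xw\,d\mu<\infty .
\]
By the Vitali--Carath\'eodory theorem and the addition of a small multiple of $w$, every nonnegative function in $L^p(X)$ is an $L^p$-limit of positive lower semicontinuous majorants. For $0<\delta<1/2$ we use the truncation
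\[
T_\delta(t)=\min\Big\{1,\frac{(t-\delta)_+}{1-2\delta}\Big\},
\]
which satisfies $|T_\delta(t)-t|\le\delta$ on $[0,1]$.

We also need games. Players I and II alternately choose elements of a countable set, subject to rules that depend on the earlier moves. A player who has no legal move loses. An infinite run is won by II if it lies in a given \emph{payoff set}, and by I otherwise. The space of runs carries the product topology. The game is \emph{determined} if one of the players has a winning strategy. For open payoff sets determinacy is the elementary Gale--Stewart theorem \cite[Theorem~20.1]{Kec}.

\begin{theorem}[{\cite{Mar75}, see also \cite[Theorem~20.5]{Kec}}]\label{martin}
Every game with a Borel payoff set is determined.
\end{theorem}

\emph{Throughout, $X$ is separable, $\mu$ is locally finite and $1\le p<\infty$. Any further assumption is stated where it is used.}

\section{Locally Lipschitz approximation; from compact sets to Borel sets}
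In this section we show that a function which can be approximated on each compact subset of $X$ can be approximated on all of $X$.

Fix disjoint closed sets $E,F\subset X$, possibly empty. For a Borel set $A\subset X$, let $\cA(A)$ consist of the locally Lipschitz functions $v:W\to[0,1]$, each defined on some open set $W\supset A$, with $v=1$ on $E\cap W$ and $v=0$ on $F\cap W$. Given a Borel measure $m$ on $X$, an exponent $1\le q<\infty$, and measurable, almost everywhere finite functions $u$ and $g$, define
\begin{equation}\label{defD}
D_A(u,g)=\inf_{v\in\cA(A)}\Big(\Vert u-v\Vert_{L^q(A,m)}+\Vert(\lip v-g)_+\Vert_{L^q(A,m)}\Big).
\end{equation}
This quantity increases with $A$, and $D_\emptyset=0$. The first lemma is the gluing argument of Meyers and Serrin \cite{MeyS}.

\begin{lemma}\label{glue}
For every partition of unity,
\[
D_A(u,g)\le\sum_k(1+L_k)\,D_{A\cap S_k}(u,g).
\]
In particular, if each point of $X$ has a neighborhood $U$ with $D_U(u,g)=0$, then $D_X(u,g)=0$.
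\end{lemma}

\begin{proof}
Let $v_k\in\cA(A\cap S_k)$ have domain $W_k$. The set $W=X\setminus\bigcup_k(S_k\setminus W_k)$ is open and contains $A$, and $v=\sum_k\varphi_kv_k$, defined on $W$, belongs to $\cA(A)$. Writing $v-u(x)=\sum_k\varphi_k(v_k-u(x))$, we obtain for almost every $x\in A$
\[
\lip v(x)\le\sum_{k:\,x\in S_k}\big(\varphi_k(x)\lip v_k(x)+L_k|v_k(x)-u(x)|\big).
\]
Hence
\[
(\lip v-g)_+\le\sum_k\chi_{S_k}\big((\lip v_k-g)_++L_k|v_k-u|\big),
\]
and also $|u-v|\le\sum_k\chi_{S_k}|u-v_k|$. Now take norms and then infima. For the last claim, choose each $S_k$ inside one of the neighborhoods.
\end{proof}

The next lemma is the density of Lipschitz functions in energy on a compact space, see \cite{AmbGS} and \cite{Eri}, with boundary values added. We include a proof, which uses discrete paths in the manner of \cite{Eri} and \cite{EriP}.

\begin{lemma}\label{compact}
Let $m$ be finite and $Z\subset X$ compact. Let $u:Z\to[0,1]$ be measurable, with $u=1$ on $E\cap Z$ and $u=0$ on $F\cap Z$. If $g\in L^q(Z,m)$ is an upper gradient of $u$ in $Z$, then $D_Z(u,g)=0$.
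\end{lemma}

\begin{proof}
Let $0<\delta<1/2$. By Lusin's theorem there is a compact $K\subset Z$ such that $u|_K$ is continuous and $m(Z\setminus K)<\delta$. The restriction of $u$ to $K_0=K\cup(F\cap Z)$ is lower semicontinuous, and its restriction to $K_1=K\cup(E\cap Z)$ is upper semicontinuous. Choose a lower semicontinuous $h\ge g$ on $Z$ with $\Vert h-g\Vert_{L^q(Z,m)}<\delta$ and $h\ge c$ for some $0<c\le1$. The functions
\[
h_n(x)=\inf_{z\in Z}\big(\min\{h(z),n\}+n\,d(x,z)\big)\ge c
\]
are Lipschitz on $X$, increase with $n$, and converge to $h$ on $Z$.

Let $W_n=\{x:\dist(x,Z)<1/n\}$. An \emph{$n$-chain} is a sequence $x_0,\dots,x_k$ in $W_n$, $k\ge0$, with $x_0\in K_0$ and $d(x_i,x_{i+1})\le1/n$. Its \emph{price} is
\[
u(x_0)+\sum_{i<k}h_n(x_i)\,d(x_i,x_{i+1}).
\]
For $x\in W_n$ let $v_n(x)$ be the minimum of $1$ and the infimum of the prices of $n$-chains ending at $x$. Then $v_n\le u$ on $K_0$. Appending one point to a chain shows that
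\[
|v_n(x)-v_n(y)|\le\max\{h_n(x),h_n(y)\}\,d(x,y)\quad\text{if }d(x,y)\le1/n.
\]
So $v_n$ is locally Lipschitz, and $\lip v_n\le h$ on $Z$.

We claim that $v_n>u-\delta$ on $K_1$ for some $n$. If not, then for each $n$ there is an $n$-chain ending at a point $y_n\in K_1$ with price at most $u(y_n)-\delta/2$. Put $t_i=\sum_{j<i}d(x_j,x_{j+1})$ and $\ell_n=t_k\le1/c$. Define $\gamma_n:[0,1/c]\to W_n$ to be $x_i$ on $[t_i,t_{i+1})$ and $y_n$ on $[\ell_n,1/c]$. Then $d(\gamma_n(s),\gamma_n(t))\le|s-t|+1/n$. By the Arzel\`a--Ascoli argument, along a subsequence $\ell_n\to\ell$ and $\gamma_n$ converges uniformly to a $1$-Lipschitz map $\gamma$ into $Z$, which is constant on $[\ell,1/c]$. For $j\le n$ we have
\[
u(\gamma_n(0))+\int_0^{\ell_n}h_j(\gamma_n(t))\,dt\le u(y_n)-\delta/2 .
\]
Let $n\to\infty$, using the semicontinuity of $u$ on $K_0$ and $K_1$, and then let $j\to\infty$. We get
\[
u(\gamma(0))+\int_\gamma h\,ds\le u(\gamma(\ell))-\delta/2,
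\]
which is impossible because $h\ge g$. This proves the claim.

For this $n$, restrict $v=T_\delta\circ v_n$ to the open set
\[
W_n\setminus\big((E\cap\{v_n\le1-\delta\})\cup(F\cap\{v_n\ge\delta\})\big),
\]
which contains $Z$. Then $v\in\cA(Z)$, $|v-u|\le2\delta$ on $K$, and $\lip v\le h/(1-2\delta)$ on $Z$. Letting $\delta\to0$ completes the proof.
\end{proof}

The following theorem is the heart of the article.

\begin{theorem}\label{game}
Let $X$ be absolutely Borel, $m$ finite and $1<q<\infty$. Then for all $u,g\in L^q(X,m)$,
\[
D_X(u,g)=\sup\{D_Z(u,g):Z\subset X\text{ compact}\}.
\]
\end{theorem}

\begin{proof}
Let $\cL=L^q(X,m)\times L^q(X,m)$, with the sum of the two norms. This is a separable reflexive Banach space. The functional $D_A$ is convex on $\cL$, and $D_A(\xi)\le D_A(\zeta)+\Vert\xi-\zeta\Vert$. Thus
\[
\cC(A)=\{\xi\in\cL:D_A(\xi)=0\}
\]
is closed and convex. It shrinks as $A$ grows, and $\cC(\emptyset)=\cL$. Moreover
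\begin{equation}\label{dist}
D_A(\xi)=\dist(\xi,\cC(A)).
\end{equation}
Indeed, suppose that $v$ gives a finite value in \eqref{defD}. The pair that equals $(v,\max\{g,\lip v\})$ on $A$ and $(u,g)$ elsewhere lies in $\cC(A)$, and its distance from $(u,g)$ is that value.

Let $\{x_k\}_{k\ge1}$ be dense in $X$ and put
\[
d'(x,y)=\sum_k2^{-k}\big|\min\{1,d(x,x_k)\}-\min\{1,d(y,x_k)\}\big|.
\]
This is a totally bounded metric that induces the topology of $X$, and $d'\le d$. Its completion $Q$ is compact. Injective continuous images of Borel subsets of Polish spaces are Borel \cite[Theorem~15.1]{Kec}, so $X$ is Borel in $Q$. For Borel sets $A\subset Q$ we write $D_A$ and $\cC(A)$ for $D_{A\cap X}$ and $\cC(A\cap X)$.

For each $n\ge1$ fix a finite partition of unity on $(Q,d')$ whose supports $P_{n,i}$ have diameter at most $1/n$. It restricts to a partition of unity on $(X,d)$. By Lemma~\ref{glue} there is a constant $C_n\ge1$ such that
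\begin{equation}\label{finite}
D_A\le C_n\max_iD_{A\cap P_{n,i}}\qquad\text{for all Borel }A\subset Q.
\end{equation}

Let $\xi_0\in\cL$ and suppose that $\sup_ZD_Z(\xi_0)<a<b<\infty$. It suffices to prove that $D_X(\xi_0)\le b$. Let $V_0\subset\cL$ be the open ball with center $\xi_0$ and radius $b$, and let $\mathcal V$ be a countable base of $\cL$ consisting of open balls and including $V_0$. Let $\mathcal P$ consist of $Q$ and the nonempty finite intersections of the sets $P_{n,i}$.

\smallskip
\emph{The game.} A \emph{claim} is a pair $(P,V)\in\mathcal P\times\mathcal V$. A compact set $A\subset Q$ \emph{satisfies} this claim if $\cC(A\cap P)\cap V\ne\emptyset$. The initial claim is $(P_0,V_0)$ with $P_0=Q$. In round $n\ge1$, player I presents a finite, possibly empty, list of claims, subject to two rules:
\begin{enumerate}[(a)]
\item each $(P,V)$ in the list has $P\subset P_{n-1}$ and $\operatorname{diam}P\le1/n$;
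\item each compact $A\subset Q$ that satisfies all claims in the list also satisfies $(P_{n-1},V_{n-1})$.
\end{enumerate}
Player II then selects a claim $(P_n,V_n)$ from the list, and so loses if the list is empty. In an infinite run the sets $P_n$ shrink to a point of $Q$, the \emph{outcome}, and II wins if the outcome lies in $X$. The outcome depends continuously on the run. Hence the payoff set is Borel, and by Theorem~\ref{martin} the game is determined.

A \emph{position} $s$ is the record of a finite number of complete rounds, and $(P_s,V_s)$ denotes its last claim. The \emph{root} is the position before round $1$.

\smallskip
\emph{Case 1: player I has a winning strategy.} Let $\mathcal T_n$ be the set of positions after $n$ rounds in which I has followed this strategy. It is finite, since II always has finitely many options. The compact sets $K_n=\bigcup_{s\in\mathcal T_n}P_s$ decrease to a compact set $K$. If $z\in K$, the positions $s\in\bigcup_n\mathcal T_n$ with $z\in P_s$ form an infinite, finitely branching tree. By K\"onig's lemma, $z$ is the outcome of a run in which I follows the strategy. Therefore $K\cap X=\emptyset$.

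Let $A\subset Q\setminus K$ be compact. Then $A\cap K_n=\emptyset$ for some $n$, so $A$ satisfies $(P_s,V_s)$ for every $s\in\mathcal T_n$. By rule (b) the same holds for $\mathcal T_{n-1}$, then for $\mathcal T_{n-2}$, and finally for the root. Thus $\cC(A)$ meets $V_0$.

The sets $\cC(A)\cap\overline{V_0}$, with $A\subset Q\setminus K$ compact, are therefore nonempty and weakly compact. They have the finite intersection property, because $\cC(A\cup A')\subset\cC(A)\cap\cC(A')$. Let $\zeta$ belong to all of them. Each point of $X$ has a compact neighborhood in $Q\setminus K$, so $D_X(\zeta)=0$ by Lemma~\ref{glue}. Hence $D_X(\xi_0)\le b$, as required.

\smallskip
\emph{Case 2: player II has a winning strategy.} We derive a contradiction. Consider only positions in which II has followed this strategy. The \emph{children} of $s$ are obtained by adding a legal list and the reply of the strategy to it. Note that no legal list at $s$ is empty. Put
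\[
M_s=\cL\setminus\bigcup_{t\text{ child of }s}V_t,
\]
and let $H_s$ be the closed convex hull of $M_s\cup\cC(P_s)$. We claim that
\begin{equation}\label{disjoint}
H_s\cap V_s=\emptyset .
\end{equation}

Otherwise the open set $V_s$ contains a ball of some radius $\eta>0$ centered at a finite convex combination $\zeta=\sum_j\lambda_j\zeta_j$ of points $\zeta_j\in M_s\cup\cC(P_s)$. Let $n$ be the number of the next round. For each $j$ with $\zeta_j\in M_s$ choose $V^j\in\mathcal V$ that contains $\zeta_j$ and has diameter less than $\eta/C_n$. Consider the list of all claims $(P_s\cap P_{n,i},V^j)$ for these $j$ and for those $i$ with $P_s\cap P_{n,i}\neq\emptyset$.

Suppose that $A$ satisfies every claim in this list. By \eqref{dist} and \eqref{finite}, $D_{A\cap P_s}(\zeta_j)<\eta$ for these $j$. For the remaining $j$ we have $D_{A\cap P_s}(\zeta_j)=0$. By convexity $D_{A\cap P_s}(\zeta)<\eta$, so $\cC(A\cap P_s)$ meets $V_s$. Thus the list is legal. The reply to it is a child $t$ with $V_t=V^j$ for some $j$. Then $\zeta_j\in V_t\cap M_s$, which is absurd. This proves \eqref{disjoint}.

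Applying \eqref{disjoint} to the children of $s$ gives
\begin{equation}\label{children}
\bigcap_{t\text{ child of }s}H_t\subset M_s\subset H_s .
\end{equation}
Let $\mathcal K\subset V_0$ be the closed ball with center $\xi_0$ and radius $a$. It is weakly compact, and every $H_s$ is weakly closed. We choose finite sets $\mathcal T_n$ of positions, each member of $\mathcal T_{n+1}$ being a child of a member of $\mathcal T_n$, such that
\begin{equation}\label{empty}
\mathcal K\cap\bigcap_{s\in\mathcal T_n}H_s=\emptyset .
\end{equation}
For $\mathcal T_0$ take the root alone and use \eqref{disjoint}. Given $\mathcal T_n$, by \eqref{children} the set $\mathcal K$ misses the intersection of the $H_t$ over all children $t$ of members of $\mathcal T_n$. By weak compactness finitely many of these children suffice, and they form $\mathcal T_{n+1}$.

The compact sets $Z_n=\bigcup_{s\in\mathcal T_n}P_s$ decrease to a compact set $Z$. By K\"onig's lemma each point of $Z$ is the outcome of a run in which II follows the strategy, so $Z\subset X$. Since $\cC(Z_n)\subset\cC(P_s)\subset H_s$ for $s\in\mathcal T_n$, we obtain from \eqref{dist} and \eqref{empty} that $D_{Z_n}(\xi_0)\ge a$ for every $n$.

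On the other hand $D_Z(\xi_0)<a$. Choose $v\in\cA(Z)$ witnessing this. The upper semicontinuous function $\lip v$ is bounded on a neighborhood of $Z$ in $X$, and this neighborhood contains $Z_n\cap X$ for large $n$. By dominated convergence $D_{Z_n}(\xi_0)<a$ for large $n$. This contradiction rules out Case~2.
\end{proof}

Reflexivity was essential above. A change of measure now gives all exponents, including $p=1$.

\begin{theorem}\label{approx}
Let $X$ be absolutely Borel, let $u:X\to[0,1]$ be measurable, and let $g\in L^p(X)$ be a nonnegative Borel function. Suppose that on each compact $Z\subset X$ the function $u$ agrees almost everywhere with a function $u_Z:Z\to[0,1]$ that has upper gradient $g$ in $Z$, equals $1$ on $E\cap Z$ and equals $0$ on $F\cap Z$. Then for each $\ep>0$ there is a locally Lipschitz $v:X\to[0,1]$ with $v=1$ on $E$, $v=0$ on $F$, and
\[
\Vert u-v\Vert_{L^p(X)}+\Vert(\lip v-g)_+\Vert_{L^p(X)}<\ep .
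\]
\end{theorem}

\begin{proof}
Let $q=2p$ and $dm=w(1+g)^{-p}\,d\mu$. Then $m$ is finite, it has the same null sets as $\mu$, and $u,g\in L^q(X,m)$. By Lemma~\ref{compact} and Theorem~\ref{game}, $D_X(u,g)=0$ with respect to $(m,q)$.

Each point has a neighborhood $U$ with $\mu(U)<\infty$ and $\inf_Uw>0$. By the Cauchy--Schwarz inequality, every measurable $f$ satisfies
\[
\int_U|f|^p\,d\mu\le\Big(\int_U|f|^{q}\,dm\Big)^{1/2}\Big(\int_U\frac{(1+g)^p}{w}\,d\mu\Big)^{1/2},
\]
and the last integral is finite. Hence $D_U(u,g)=0$ with respect to $(\mu,p)$. Lemma~\ref{glue}, applied with $(\mu,p)$, gives the claim.
\end{proof}

\section{Modulus and variational capacities of condensers}
The usual test function for a condenser is the weighted distance to one of its plates. In our generality it is not clear that this function is measurable, so we only use paths that lie in suitable compact sets.

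Let $\varrho:X\to(0,\infty]$ be lower semicontinuous and let $F$ be closed. For compact $Z\subset X$ put
\[
u_{F,Z}(x)=\min\Big\{1,\ \inf_\gamma\int_\gamma\varrho\,ds\Big\},
\]
where $\gamma$ ranges over the paths in $Z$ from $F$ to $x$. Thus $u_{F,Z}=1$ outside $Z$ and $u_{F,Z}=0$ on $F\cap Z$. The function $u_{F,Z}$ decreases as $Z$ grows, and it has upper gradient $\varrho$ in $Z$.

\begin{lemma}\label{distance}
\begin{enumerate}[(i)]
\item For $0\le t<\infty$, the pairs of end points of the paths in $Z$ with $\int_\gamma\varrho\,ds\le t$ form a compact subset of $Z\times Z$. For $t<1$ the set $\{u_{F,Z}\le t\}$ is compact, and each of its points is joined to $F$ by such a path.
\item There are compact sets $Z_1\subset Z_2\subset\cdots$ such that the Borel function $u_F=\lim_ku_{F,Z_k}$ has the following property. On each compact $Z$ it agrees almost everywhere with $\lim_ku_{F,Z\cup Z_k}$, which has upper gradient $\varrho$ in $Z$.
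\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varrho$ is bounded away from zero on $Z$, the paths in (i) have uniformly bounded length. So (i) follows from the Arzel\`a--Ascoli theorem and the lower semicontinuity of $\gamma\mapsto\int_\gamma\varrho\,ds$. In particular $u_{F,Z}$ is Borel.

For (ii), choose increasing $Z_k$ along which $\int_Xu_{F,Z_k}w\,d\mu$ tends to its infimum over all compact sets. The function $\lim_ku_{F,Z\cup Z_k}$ is at most $u_F$ and has the same integral against $w\,d\mu$, so the two agree almost everywhere. The upper gradient inequality in $Z$ passes to pointwise limits.
\end{proof}

We can now prove the main result of the article.

\begin{theorem}\label{main}
Let $X$ be absolutely Borel, $1\le p<\infty$, and let $E,F\subset X$ be disjoint closed sets. Then
\begin{align*}
\Mod_p(E,F,X)&=\vcap_p(E,F,X)\\
&=\llcap_p(E,F,X)=\lcap_p(E,F,X).
\end{align*}
\end{theorem}

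\begin{proof}
By \eqref{trivial} it is enough to show that $\lcap_p\le\Mod_p$, and we may assume that the modulus is finite. Let $\ep>0$. Choose a positive lower semicontinuous $\varrho$ that is admissible for the modulus and satisfies
\[
\Vert\varrho\Vert_{L^p(X)}<\Mod_p(E,F,X)^{1/p}+\ep .
\]
By admissibility, $u_{F,Z}=1$ on $E$ for every compact $Z$. By Lemma~\ref{distance}(ii), Theorem~\ref{approx} applies to $u_F$ and $\varrho$. It gives a locally Lipschitz $v:X\to[0,1]$ with $v=1$ on $E$, $v=0$ on $F$ and $\Vert\lip v\Vert_{L^p(X)}<\Vert\varrho\Vert_{L^p(X)}+\ep$. Replacing $v$ by $T_\delta\circ v$ with $\delta$ small, we keep this inequality and obtain $v=1$ near $E$ and $v=0$ near $F$.

It remains to majorize $f=\lip v$. Take a partition of unity such that each $S_k$ has finite measure and $f$ is bounded on $S_k$. The Lipschitz functions
\[
f_{k,n}(x)=\sup_{y\in S_k}\big(f(y)-n\,d(x,y)\big)_+
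\]
decrease to $f$ on $S_k$, because $f$ is upper semicontinuous. If the $n_k$ are large enough, then $g=\sum_k\varphi_kf_{k,n_k}$ is locally Lipschitz, $g\ge f$, and $\Vert g-f\Vert_{L^p(X)}<\ep$. Thus $\lcap_p^{1/p}\le\Mod_p^{1/p}+3\ep$, and we let $\ep\to0$.
\end{proof}

We turn to the BV-capacity. The next lemma is a version of \cite[Theorem~4.3]{HakS} for condensers, and it needs no Borel hypothesis.

\begin{lemma}\label{bv}
For disjoint closed sets $E,F\subset X$,
\[
\cbvo(E,F,X)=\llcap_1(E,F,X).
\]
\end{lemma}

\begin{proof}
Composing locally Lipschitz test functions with $T_\delta$ and letting $\delta\to0$ gives $\cbvo\le\llcap_1$.

Conversely, let $u$ be a test function for $\cbvo$ with $\Vert Du\Vert(X)<\Lambda<\infty$. We may assume that $u$ is Borel, with $u=1$ on an open set $U_E\supset E$ and $u=0$ on an open set $U_F\supset F$. Take $u_i,g_i$ as in the definition of the total variation, with $0\le u_i\le1$ and $\int_Xg_i\,d\mu<\Lambda$. Choose a partition of unity such that, for each $k$, we have $u_i\to u$ in $L^1(S_k)$ and $S_k$ lies in $U_E$, in $U_F$, or in $X\setminus(E\cup F)$.

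After passing to a subsequence, the limits $a_k=\lim_i\int_X\varphi_kg_i\,d\mu$ all exist, and $\sum_ka_k\le\Lambda$ by Fatou's lemma. If $S_k\subset U_E$, put $(v_k,h_k)=(1,0)$. If $S_k\subset U_F$, put $(v_k,h_k)=(0,0)$. Otherwise put $(v_k,h_k)=(u_i,g_i)$ for a large $i$. Given $\ep>0$, we can arrange in all cases that
\[
G_k=\varphi_kh_k+L_k|v_k-u|\chi_{S_k}\quad\text{satisfies}\quad\int_XG_k\,d\mu\le a_k+2^{-k}\ep .
\]
The function $v=\sum_k\varphi_kv_k$ is locally Lipschitz, $0\le v\le1$, and $v=1$ on $E$, $v=0$ on $F$.

We check that $G=\sum_kG_k$ is an upper gradient of $v$. Let $\gamma$ be parametrized by arc length, with $\int_\gamma G\,ds<\infty$. On the open set $\{\varphi_k\circ\gamma>0\}$ the function $h_k\circ\gamma$ is locally integrable, so $|(v_k\circ\gamma)'|\le h_k\circ\gamma$ almost everywhere there. Since $\sum_k(\varphi_k\circ\gamma)'=0$, the product rule gives $|(v\circ\gamma)'|\le G\circ\gamma$ almost everywhere. As $v\circ\gamma$ is Lipschitz, the upper gradient inequality follows. Hence $\llcap_1(E,F,X)\le\Lambda+\ep$.
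\end{proof}

\begin{corollary}
If $X$ is absolutely Borel and $E,F\subset X$ are disjoint closed sets, then
\begin{align*}
\Mod_1(E,F,X)&=\vcap_1(E,F,X)\\
&=\llcap_1(E,F,X)=\cbvo(E,F,X).
\end{align*}
\end{corollary}

\section{Quasicontinuity and total capacity}
In this section $X$ is absolutely Borel, and we make the customary assumption that every ball has finite positive measure.

The \emph{Newtonian space} $\Np(X)$ of \cite{Sha} consists of the everywhere defined functions $u\in L^p(X)$ that have an upper gradient in $L^p(X)$. Its seminorm is
\[
\Vert u\Vert_{\Np(X)}=\Big(\int_X(|u|^p+g_u^p)\,d\mu\Big)^{1/p},
\]
where $g_u$ is the minimal $p$-weak upper gradient. For $A\subset X$ put
\begin{align*}
\Cp(A)&=\inf\{\Vert u\Vert_{\Np(X)}^p:u\ge1\text{ on }A\},\\
\Co(A)&=\inf\{\Cp(O):O\supset A\text{ open}\}.
\end{align*}
A function is \emph{quasicontinuous} if there are open sets $O$ of arbitrarily small capacity such that its restriction to $X\setminus O$ is continuous.

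We use the following facts from \cite[Chapters~1 and~2]{BjoB}. None of them requires completeness.
\begin{enumerate}[(N1)]
\item The capacity $\Cp$, and hence $\Co$, is countably subadditive. If $\Cp(A)=0$, then $\mu(A)=0$, and some nonnegative Borel function in $L^p(X)$ has infinite integral over each nonconstant path that meets $A$.
\item We have $g_u=0$ almost everywhere on $\{u=0\}$, and $g_{\min\{u,v\}}\le\max\{g_u,g_v\}$ almost everywhere.
\item If $u_n\to u$ and $g_n\to g$ in $L^p(X)$, where $g_n$ is an upper gradient of $u_n$, then $u$ agrees almost everywhere with some $f\in\Np(X)$ such that $g_f\le g$.
\item Newtonian functions that agree almost everywhere agree outside a set of capacity zero. A change on such a set does not affect the seminorm.
\end{enumerate}
If $f\in\Np(X)$ is quasicontinuous and $O$ is as in the definition, then $\{|f|>t\}\cup O$ is open. Consequently
\begin{equation}\label{weak}
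\Co(\{|f|>t\})\le t^{-p}\Vert f\Vert_{\Np(X)}^p,\qquad t>0.
\end{equation}

\begin{lemma}\label{dense}
Continuous functions are dense in $\Np(X)$. Every $u\in\Np(X)$ agrees with a quasicontinuous function outside a set of capacity zero.
\end{lemma}

\begin{proof}
By truncation and linearity, it is enough to approximate $u$ with $0\le u\le1$. Let $g\in L^p(X)$ be an upper gradient of $u$. Apply Theorem~\ref{approx} with $E=F=\emptyset$ and $\ep=4^{-n}$ to obtain $v_n$. Then
\[
\lip v_n\le G:=g+\sum_j(\lip v_j-g)_+\in L^p(X).
\]
Fix $N$, put $f_N=v_N$, and for $n\ge N$ put
\[
f_{n+1}=\min\big\{\max\{v_{n+1},f_n-2^{-n}\},\,f_n+2^{-n}\big\}.
\]
By induction $0\le f_n\le1$ and $\lip f_n\le G$. The $f_n$ converge uniformly to a continuous function $f$ with upper gradient $G$. Outside the set
\[
A_N=\bigcup_{n\ge N}\{|v_{n+1}-v_n|>2^{-n}\}
\]
we have $f_n=v_n$ for all $n\geq N$, and so $f=u$ almost everywhere there. By Chebyshev's inequality $\mu(A_N)\to0$. Hence, by (N2),
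\[
\Vert u-f\Vert_{\Np(X)}^p\le\int_{A_N}\big(1+(2G)^p\big)\,d\mu\to0\quad\text{as }N\to\infty .
\]

The second claim is a standard consequence of the first, see \cite{Sha} or \cite{BjoBM}. Indeed, by \eqref{weak} a rapidly convergent sequence of continuous functions converges uniformly outside open sets of arbitrarily small capacity.
\end{proof}

It remains to show that sets of capacity zero lie in small open sets. The known proofs take limits of paths and use local completeness. We instead concatenate paths that lie in different compact sets.

\begin{lemma}\label{null}
If $\Cp(A)=0$, then $\Co(A)=0$.
\end{lemma}

\begin{proof}
By subadditivity we may assume that $A$ lies in a ball $B$. It suffices to argue in the space $3B$, since test functions there can be multiplied by a Lipschitz cutoff that equals $1$ on $2B$ and is supported in $3B$. So we assume that $\mu(X)<\infty$. Call a set \emph{negligible} if its $\Co$-capacity is zero. By (N1) there is a lower semicontinuous $\varrho\ge1$ in $L^p(X)$ with infinite integral over each nonconstant path that meets $A$.

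We make the following observation. Suppose that $h_k:X\to[0,1]$ are quasicontinuous Newtonian functions with $g_{h_k}\le\varrho$ and $\mu(\{h_k\ne0\})\to0$. Then $\Vert h_k\Vert_{\Np(X)}\to0$ by (N2). So by \eqref{weak}, $\inf_kh_k=0$ outside a negligible set.

For each compact $K\subset X$, let $Z_k(K)$ and $u_K$ be given by Lemma~\ref{distance}(ii) with $F=K$. By Theorem~\ref{approx} (with empty plates), (N3) and Lemma~\ref{dense}, there is a quasicontinuous Newtonian function $f_K:X\to[0,1]$ with $f_K=u_K$ almost everywhere and $g_{f_K}\le\varrho$. Note that $f_K=0$ almost everywhere on $K$. We take $f_\emptyset=1$.

Since $X$ is absolutely Borel and $\mu(A)=0$, there are compact sets $K^j\subset X\setminus A$ with $\mu(X\setminus K^j)\to0$. By the observation,
\begin{equation}\label{start}
\inf_jf_{K^j}(x)=0
\end{equation}
for $x$ outside a negligible set.

Fix a countable dense set $Y\subset X$. For compact $K$, integers $n,k\ge1$ and $y\in Y$, define the compact set
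\[
K[n,y,k]=\{u_{K,Z_k(K)}\le2^{-n}\}\cap\{d(\cdot,y)\le2^{-n}\}.
\]
Consider
\[
h_k=\min\big\{f_{K[n,y,k]},\ (2^{-n}-f_K)_+,\ (2^{-n}-d(\cdot,y))_+\big\}.
\]
Up to a null set, $\{h_k\ne0\}$ is contained in
\[
\big(\{u_K<2^{-n}\}\cap B(y,2^{-n})\big)\setminus K[n,y,k],
\]
and these sets decrease to $\emptyset$ as $k\to\infty$. By the observation, for $x$ outside a negligible set depending on $K,n,y$,
\begin{equation}\label{step}
f_K(x)<2^{-n}\ \text{ and }\ d(x,y)<2^{-n}\quad\Longrightarrow\quad\inf_kf_{K[n,y,k]}(x)=0 .
\end{equation}
The smallest family that contains the $K^j$ and is closed under the operations $K\mapsto K[n,y,k]$ is countable. So outside one negligible set, \eqref{start} holds and \eqref{step} holds for all $K$ in this family and all $n,y$. We show that no point $x$ outside this set belongs to $A$.

By \eqref{start} choose $K_1$ among the $K^j$ with $f_{K_1}(x)<1/2$. Given $K_n$ with $f_{K_n}(x)<2^{-n}$, use \eqref{step} to choose $K_{n+1}=K_n[n,y_n,k_n]$ with $d(x,y_n)<2^{-n}$ and $f_{K_{n+1}}(x)<2^{-n-1}$. These sets are nonempty, and $K_{n+1}\subset B(x,2^{1-n})$.

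Let $R_n\subset K_n\times K_{n+1}$ consist of the pairs that are joined by a path in $Z_{k_n}(K_n)$ with $\int_\gamma\varrho\,ds\le2^{-n}$. By Lemma~\ref{distance}(i), $R_n$ is compact and projects onto $K_{n+1}$. Since $\prod_nK_n$ is compact, there are points $z_n\in K_n$ with $(z_n,z_{n+1})\in R_n$ for all $n$. The corresponding paths have length at most $2^{-n}$, and $z_n\to x$. Their concatenation, with $x$ added as end point, is a path in $X$ from $z_1\notin A$ to $x$ with $\int_\gamma\varrho\,ds\le1$. By the choice of $\varrho$, this forces $x\notin A$.
\end{proof}

\begin{theorem}\label{qc}
Let $X$ be absolutely Borel, with balls of finite positive measure, and let $1\le p<\infty$. Then continuous functions are dense in $\Np(X)$, every function in $\Np(X)$ is quasicontinuous, and $\Cp(A)=\Co(A)$ for every $A\subset X$.
\end{theorem}

\begin{proof}
The first two claims follow from Lemmas~\ref{dense} and~\ref{null}. If $u\in\Np(X)$ and $u\ge1$ on $A$, then \eqref{weak} now gives $\Co(A)\le t^{-p}\Vert u\Vert^p_{\Np(X)}$ for all $t<1$. Hence $\Co(A)\le\Cp(A)$. The opposite inequality is trivial.
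\end{proof}

\section{Spaces that are not Borel}
In this section we show that the Borel hypothesis is sharp. Recall that every Cantor set $C$ contains a \emph{Bernstein set}, that is, a set $S$ such that neither $S$ nor $C\setminus S$ contains an uncountable Borel set \cite[Example~8.24 and Theorem~13.6]{Kec}.

In the first example even the continuous capacity differs from the modulus, and both quasicontinuity and the outer capacity property fail.

\begin{example}
Let $C\subset[0,1]$ be the ternary Cantor set with its natural probability measure $\nu$, and let $S\subset C$ be a Bernstein set. Let $X$ be $[0,1]\times C$ with the null set
\[
\big(\{1/n:n\ge3\}\times S\big)\cup\big(\{1/2\}\times(C\setminus S)\big)
\]
removed, and let $d\mu=ds\,d\nu$. The measure $\mu$ is doubling, and all paths are horizontal. Put $E=\{0\}\times C$ and $F=\{1\}\times C$. No path joins $E$ to $F$, so $\Mod_p(E,F,X)=0$.

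Let $u$ be continuous on $X$, with $u=1$ on $E$, $u=0$ on $F$, and with an upper gradient $g\in L^p(X)$. For $n\ge2$, consider the set of $y$ for which $u(s,y)$ has no limit as $s\to1/n$ through irrational values. It is Borel and lies in $S$ or in $C\setminus S$, so it is countable. Thus for almost every $y$ the function $u(\cdot,y)$ extends continuously to $[0,1]$, and $\int_0^1g(s,y)\,ds\ge1$. Hence $\int_Xg^p\,d\mu\ge1$.

No nonconstant path meets $A=\{0\}\times S$. So $\Vert\chi_A\Vert_{\Np(X)}=0$ and $\Cp(A)=0$. Let $O$ be open, and suppose either that $A\subset O$ or that $\chi_A$ is continuous on $X\setminus O$. In both cases $E\setminus O$ is the union of a closed subset of $A$ and a closed subset of $E\setminus A$, so it is countable. If $f\in\Np(X)$ has upper gradient $g$ and $f\ge1$ on $O$, then
\[
\int_0^{1/2}\big(|f(s,y)|+g(s,y)\big)\,ds\ge\frac12
\]
for all but countably many $y\in C\setminus S$. The set where this fails is $\nu$-measurable and lies in $S$ up to a countable set, so it is null. It follows that $\Cp(O)\ge4^{-p}$. Therefore $\Co(A)>0=\Cp(A)$, and $\chi_A$ is not quasicontinuous.
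\end{example}

The second example turns an arbitrary game into a condenser.

\begin{example}\label{fractal}
Let $R=[0,1]\times[-\frac12,\frac12]$ and $e_i=(i/2,0)$ for $i=0,1,2$. Write $a=e_0$ and $b=e_2$. For $i,j\in\{0,1\}$ define the similarities
\[
f_{ij}(z)=\frac z{10}+\Big(\frac15+\frac i2,\ \frac{(-1)^j}4\Big).
\]
They map $R$ to four disjoint squares in its interior, arranged in two columns indexed by $i$. Let $\Pi$ be the union of the eight segments $[e_i,f_{ij}(a)]$ and $[f_{ij}(b),e_{i+1}]$. Let $C$ be the Cantor set generated by the $f_{ij}$. We identify its points with their addresses $(i_1,j_1,i_2,j_2,\dots)$.

Let $Y$ be the union of $C$, of $\Pi$, and of the images of $\Pi$ under all finite compositions of the $f_{ij}$. Then $Y$ is compact, $Y=\Pi\cup\bigcup_{i,j}f_{ij}(Y)$, and none of the segments meets $C$. Since $4/10<1$, the one-dimensional Hausdorff measure satisfies $\haus^1(Y)<\infty$ and $\haus^1(C)=0$. For $S\subset C$ put
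\[
X_S=(Y\setminus C)\cup S,\qquad\mu=\haus^1|_{X_S},\qquad E=\{a\},\quad F=\{b\}.
\]
Let $G(S)$ be the game in which I plays the digits $i_n$, II plays the digits $j_n$, and the payoff set is $S$.

\smallskip
\emph{If II has no winning strategy in $G(S)$, then $\Mod_p(E,F,X_S)=0$.} A path in $Y$ from $a$ to $b$ must cross both columns. So for each $i$ there is a $j$ such that it has a subpath in $f_{ij}(Y)$ from $f_{ij}(a)$ to $f_{ij}(b)$. Iterating this choice defines a strategy for II all of whose outcomes lie on the path. If the path lay in $X_S$, this strategy would be winning. So no path in $X_S$ joins $a$ to $b$.

\smallskip
\emph{If I has no winning strategy in $G(S)$, then $\llcap_p(E,F,X_S)\ge\mu(X_S)^{1-p}$.} Let $v$ be a locally Lipschitz test function with upper gradient $g\in L^p(X_S)$. As $X_S$ is dense in $Y$, the function $v$ extends to a locally Lipschitz function on a relatively open set $O\subset Y$ containing $X_S$. Player I has no winning strategy in $G(O\cap C)$ either. By the Gale--Stewart theorem, II has one.

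Let $j(i)$ be its reply to the first move $i$. Replace the segment $[a,b]$ by the polygon with vertices
\[
e_0,\ f_{0j(0)}(a),\ f_{0j(0)}(b),\ e_1,\ f_{1j(1)}(a),\ f_{1j(1)}(b),\ e_2 .
\]
Repeat this on each of the two horizontal sides, following the strategy, and continue. The limit is the graph $\gamma\subset Y$ of a $\frac54$-Lipschitz function. It meets $C$ only in outcomes of the strategy, so $\gamma\subset O$ and $v$ is Lipschitz along $\gamma$. The set $\gamma\cap C$ is closed and has length zero, and $\gamma\setminus C\subset X_S$. Therefore
\[
1=|v(a)-v(b)|\le\int_{\gamma\setminus C}g\,d\haus^1\le\int_{X_S}g\,d\mu ,
\]
and H\"older's inequality gives the claim.

\smallskip
Consequently, \emph{if $G(S)$ is not determined, then}
\[
\Mod_p(E,F,X_S)=0<\llcap_p(E,F,X_S)\qquad\text{for all }1\le p<\infty,
\]
and $\cbvo(E,F,X_S)\ge1$ by Lemma~\ref{bv}. This happens when $S$ is a Bernstein set, because the outcomes of any strategy form an uncountable compact set.
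\end{example}

By \emph{analytic determinacy} we mean the statement that every game with an analytic payoff set is determined. It is enough to consider games with moves in $\{0,1\}$: a move $n$ can be coded by $n$ zeros followed by a one, and a player who never completes a code loses. Analytic determinacy follows from the existence of a measurable cardinal \cite{Mar70}. It implies that $0^\#$ exists \cite{Har}, and so it is false in G\"odel's constructible universe.

\begin{theorem}\label{analytic}
The following are equivalent.
\begin{enumerate}
\item The conclusion of Theorem~\ref{main} holds for every analytic space $X$.
\item For every analytic set $X\subset\R^2$ with $\haus^1(X)<\infty$, equipped with $\haus^1$, and all distinct $a,b\in X$,
\[
\Mod_1(\{a\},\{b\},X)=\llcap_1(\{a\},\{b\},X).
\]
\item Analytic determinacy holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If $S\subset C$ is analytic, then so is the set $X_S$ of Example~\ref{fractal}, and (2) forces $G(S)$ to be determined. Thus (2) implies (3).

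In Sections~3 and~4 the Borel hypothesis was used only to show that the game in Theorem~\ref{game} is determined. That game has a countable set of moves. If $X$ is analytic, then it is analytic in $Q$, and the payoff set is analytic. Thus (3) implies (1).
\end{proof}

In particular, if ZFC is consistent, then it does not prove Theorem~\ref{main} for analytic spaces.

\begin{remark}
If $S$ is Borel, then so is $X_S$, and Example~\ref{fractal} uses only the determinacy of open games. So Theorem~\ref{main}, already for planar Borel sets of finite length and any single exponent $p$, gives back Theorem~\ref{martin}.
\end{remark}

\end{document}
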